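# A pentagon proof of the monochromatic triangle theorem on the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Ge proved that 3 is the least $n$ for which every 2-colouring of $\mathbb S^n(1/\sqrt2)$ contains a monochromatic unit equilateral triangle. Their proof passes through a statement that is exactly the three-dimensional Kochen–Specker theorem. We give a self-contained proof that avoids this statement. It uses one regular pentagon and seven orthogonal triples.

## 1. Introduction

Let $\mathbb S^n(r)\subset\mathbb R^{n+1}$ be the sphere of radius $r$ about the origin. A *colouring* is an arbitrary assignment of red or blue to each point.

**Theorem 1** (Zhao and Ge [1, Theorem 1.4]).

1. Some colouring of $\mathbb S^2(1/\sqrt2)$ has no monochromatic unit equilateral triangle.
2. Every colouring of $\mathbb S^3(1/\sqrt2)$ has a monochromatic unit equilateral triangle.

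Two points of $\mathbb S^n(1/\sqrt2)$ are at distance 1 exactly when they are orthogonal. Give each nonzero vector the colour of its positive multiple on the sphere, and call three pairwise orthogonal nonzero vectors a *triad*. Theorem 1 says that monochromatic triads can be avoided in $\mathbb R^3$ but not in $\mathbb R^4$.

### Previous proofs

The substance of the theorem is part 2. Zhao and Ge deduce it from the following statement [1, Corollary 1.3].

> **(KS)** Every colouring of the 2-sphere has a red orthogonal pair or a blue triad.

Their proof of (KS) takes several pages. It constructs a red closed curve, then a blue strip, then a red circle, which is enlarged twice.

Although [1] does not say so, (KS) is the Kochen–Specker theorem in $\mathbb R^3$ [2, 3]. Part 2 follows by applying it to the equator of a red point. The shortest route to Theorem 1 that I know from the literature is therefore to substitute a short proof of (KS). The standard short proofs are of two kinds.

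- **Propagation.** Kochen and Specker [2] start from an eight-vector configuration. They extend it to ten vectors, so that it transmits the colour red across a small angle, and then chain copies of it. Bell [3] also propagates red in small steps. So do Gill and Keane [4], who obtain the step from a lemma on iterated great-circle descents.
- **Finite checking.** One verifies that a particular set of directions cannot be coloured, such as Peres's 33 directions [5] or Conway and Kochen's 31 [6, p. 114].

### What is new

The new contribution is a proof of part 2 that neither uses nor proves (KS).

Passing to the equator of a single point destroys the symmetry between the colours. We instead fix one point of *each* colour and work on a circle orthogonal to both. On that circle, a pair of *either* colour at angle $72^\circ$ is enough to finish, and a regular pentagon supplies such a pair because five is odd.

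The finish is a single use of the eight-vector configuration of Kochen and Specker, often called the *Specker bug*. We write it out in full. Thus only the first step of their argument remains, and the extension and the chaining disappear. The proof has no iteration, continuity argument or case analysis, and it relies on no cited result.

Section 2 is the complete proof of Theorem 1. Section 3, which is not needed for it, gives short proofs of the other theorems stated in the introduction of [1].

## 2. Proof of Theorem 1

### Part 2

Suppose that a colouring of the 3-sphere has no monochromatic triad. Then both colours occur. Choose a red point and a blue point, and inscribe a regular pentagon in a great circle orthogonal to both. Two adjacent vertices $x,y$ have the same colour, which by symmetry we may take to be red. Let $p$ be the red point chosen at the start. So $p,x,y$ are red, and $x,y$ lie in $p^\perp\cong\mathbb R^3$ at angle $72^\circ$.

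Take $a,b>0$ with $a^2=(\sqrt5+1)/2$ and $b^2=(\sqrt5-1)/2$, so that $ab=1$. The vectors $(1,a,b)$ and $(-1,b,a)$ make an angle with cosine $1/(1+\sqrt5)=\cos72^\circ$. We may therefore choose orthonormal coordinates in $p^\perp$ in which, up to positive factors,
$$x=(1,a,b),\qquad y=(-1,b,a).$$
Each row of the following table is a triad in $p^\perp$.

| orthogonal to $x$ | orthogonal to $y$ | third vector |
|:---:|:---:|:---:|
| $(a,-1,0)$ | $(1,a,0)$ | $(0,0,1)$ |
| $(b,0,-1)$ | $(1,0,b)$ | $(0,1,0)$ |

Each vector in the first two columns forms a triad with the red pair $p,x$ or with the red pair $p,y$, so it is blue. Hence both vectors in the last column are red. Together with $p$ they form a red triad, a contradiction. ∎

### Part 1

We use the colouring of [1], with a slightly simpler boundary rule. Colour $(u,v,w)$ red if $vw>0$ or $w=0$, and blue otherwise.

Suppose that $(u_i,v_i,w_i)$, $i=1,2,3$, is a monochromatic triad, scaled to unit length. These vectors are the rows of an orthogonal matrix, so the columns $(v_i)$ and $(w_i)$ are nonzero and $\sum_i v_iw_i=0$. The three products $v_iw_i$ are all $\ge0$ or all $\le 0$, so they all vanish. If the triad is red, then every $w_i=0$. If it is blue, then every $v_i=0$. Either way a column is zero, a contradiction. ∎

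## 3. The companion results

**Theorem 2** (Zhao and Ge [1, Theorems 1.6, 1.2 and 1.5]).

- **(a)** For $0<d<\sqrt2$, every colouring of $\mathbb S^3(1/\sqrt2)$ has a monochromatic triangle with sides $d,1,1$.
- **(b)** For $0<d\le\sqrt3\,r$, every colouring of $\mathbb S^2(r)$ has a red pair at distance $d$ or a blue equilateral triangle of side $d$.
- **(c)** Every colouring of $\mathbb S^2(1/\sqrt2)$ has a red triangle with sides $\sqrt2,1,1$ or a blue unit equilateral triangle.

We rescale to the unit sphere $S^k$ and write $\theta$ for the central angle of a chord of original length $d$. Here we do use propagation, in the following standard form.

**Lemma 3.** Let $k\ge2$ and $0<\delta<\pi$. Suppose that a nonempty set $A\subseteq S^k$ contains every point at angle $\delta$ from a point of $A$. Then $A=S^k$.

*Proof.* Let $u,v$ be at angle $2\varepsilon<\pi$, where $\cos\varepsilon\ge|\cos\delta|$. Let $m$ be their spherical midpoint, and let $q$ be a unit vector orthogonal to both. Choose $\phi$ with $\cos\phi\cos\varepsilon=\cos\delta$. Then $m\cos\phi+q\sin\phi$ is at angle $\delta$ from both $u$ and $v$, so $u\in A$ if and only if $v\in A$. Membership in $A$ is thus locally constant, and $S^k$ is connected. ∎

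**Proof of (a).** The case $\theta=\pi/2$ is Theorem 1. Let $\theta\ne\pi/2$, and suppose there is no such triangle.

Consider any great circle $C$. If two points of $C$ at angle $\theta$ have the same colour, say red, then the great circle orthogonal to $C$ is entirely blue. This in turn makes $C$ entirely red. If there is no such pair, then rotating $C$ by $\theta$ swaps the colours.

In both cases, rotating $C$ by $2\theta$ preserves the colours. By Lemma 3 with $\delta=\min(2\theta,2\pi-2\theta)$, the colouring is constant, a contradiction. ∎

**Proof of (b).** Here $0<\theta\le2\pi/3$. In a counterexample, every equilateral triangle with angular side $\theta$ has exactly one red vertex. In particular, both colours occur.

*Case $\theta\notin\{\pi/2,2\pi/3\}$.* We use the diamond from [1]. Take such a triangle $xuv$, and let $x'$ be the reflection of $x$ in $\operatorname{span}(u,v)$. If $x$ is red, then $u,v$ are blue, so $x'$ is red. The angle $\delta$ between $x$ and $x'$ is not $0$, since $\theta\ne2\pi/3$, and is not $\pi$, since $\theta\neq\pi/2$. By rotation, every pair at angle $\delta$ arises in this way. Lemma 3 makes the whole sphere red, a contradiction.

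*Case $\theta=\pi/2$.* This is (KS), and we follow the argument of [2]. No two red points are at angle $72^\circ$: otherwise the first two columns of the table in Section 2 would be blue, and the last would be a red orthogonal pair.

Let $x$ be red and let $z$ be at angle $18^\circ$ from $x$. On their great circle, choose $y\perp z$ at angle $72^\circ$ from $x$. Then $y$ and the cross product $x\times z$ are blue, so $z$ is red. Lemma 3 again makes the whole sphere red.

*Case $\theta=2\pi/3$.* Let $s(x)$ be the number of red vectors among $x,-x$. Identify $\mathbb R^3$ isometrically with the hyperplane of $\mathbb R^4$ on which the coordinates sum to zero, and put $s_{ij}=s(e_i-e_j)$. For distinct $i,j,k$, the directions $e_i-e_j$, $e_j-e_k$, $e_k-e_i$ form an equilateral triangle with angular side $\theta$, and so do their negatives. Hence
$$s_{ij}+s_{jk}+s_{ki}=2.$$
Adding the equations for $123$ and $124$ and subtracting those for $134$ and $234$ gives $s_{12}=s_{34}$. The identification was arbitrary, so $s$ agrees on every orthogonal pair. Any two vectors in $\mathbb R^3$ have a common nonzero orthogonal vector, so $s$ is constant. Then the integer $s$ satisfies $3s=2$, which is impossible. ∎

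**Proof of (c).** Define a new colouring in which $x$ is red exactly when both $x$ and $-x$ were red. Apply (b) with $\theta=\pi/2$. A red orthogonal pair $x,y$ in the new colouring gives the required red triangle $x,-x,y$ in the original one. A blue triad in the new colouring gives a blue triad in the original one after suitable sign changes. ∎

## References

1. X. Zhao and G. Ge, *Monochromatic unit equilateral triangle on low-dimensional spheres*, arXiv:2605.16958 (2026).
2. S. Kochen and E. P. Specker, *The problem of hidden variables in quantum mechanics*, J. Math. Mech. **17** (1967), 59–87.
3. J. S. Bell, *On the problem of hidden variables in quantum mechanics*, Rev. Mod. Phys. **38** (1966), 447–452.
4. R. D. Gill and M. S. Keane, *A geometric proof of the Kochen–Specker no-go theorem*, J. Phys. A **29** (1996), L289–L291; arXiv:quant-ph/0304013.
5. A. Peres, *Two simple proofs of the Kochen–Specker theorem*, J. Phys. A **24** (1991), L175–L178.
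6. A. Peres, *Quantum Theory: Concepts and Methods*, Kluwer, Dordrecht, 1993.
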